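\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[round,authoryear]{natbib}
\usepackage{sectsty}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{defn}{{\sc Definition}}
\newenvironment{proof}{\noindent {\sl Proof\/}:\enspace}{\hfill $\blacksquare$ \vspace{12pt}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\Rev}{\textsc{Rev}}

\begin{document}

\allowdisplaybreaks

\title{\Large{\textbf{Selling many goods to budget-constrained buyers}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a seller of several goods who faces buyers with private values and private budgets. Values are independent across goods. Budgets are independent of values and otherwise arbitrary. Simple mechanisms were known to be approximately optimal for one additive buyer whose budget is public or has a monotone hazard rate. We remove these restrictions together. With any number of fractionally subadditive buyers, a sequential posted-price mechanism earns $1/37$ of the optimal Bayesian revenue in dominant strategies. With any number of subadditive buyers, either such a mechanism or an equilibrium of an all-pay auction with entry fees earns $1/33$. With one subadditive buyer, the better of separate sales and bundling earns $1/12$. The price of a good must be allowed to be nonlinear in the probability of receiving it. Without this, no constant guarantee holds even for one good.
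\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller owns several goods and faces several buyers. Each buyer knows what every set of goods is worth to her, and she knows how much money she can spend. The seller knows only the distributions from which values and budgets are drawn.

Can the seller earn a constant fraction of the optimal revenue with a simple mechanism? If there are no budgets and values are independent across goods, the answer is yes for very general preferences \citep{BILW20,Yao15,RW18,CZ17,CCW23}. Much less is known with budgets. \citet{CGMW21} give a positive answer for one additive buyer whose budget is either public, or independent of her values with a monotone hazard rate. They also show that no such result holds if the budget can depend arbitrarily on the values. This leaves open the cases of several buyers, of non-additive preferences, and of general independent budgets. We settle all three.

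Our mechanisms use two kinds of offers. In a {\sc tariff} offer, the goods are sold separately. The buyer chooses the probability with which she gets each good, and successive units of probability become more expensive. In an {\sc entry} offer, the buyer pays an entry fee and a price for each good she picks. If she cannot afford the total, she may pay a fraction of it and receive her set with that probability. A {\sc post} mechanism visits the buyers in turn and makes one of these offers for the unsold goods. It never asks a buyer about her budget.

Our main result is that a {\sc post} mechanism earns $1/37$ of the optimal revenue from any number of fractionally subadditive buyers. For subadditive buyers we obtain $1/33$ by also allowing an all-pay auction. The benchmark is generous: the optimal mechanism may use Bayesian incentives, pay subsidies, and stop buyers from overstating their budgets. With one buyer our factor is $12$, and it is $7$ if she is additive. The earlier factor for an additive buyer was $11$, and it required a public budget.

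The usual way to handle a private budget is to compare with a seller who observes it. We show that such a seller can earn unboundedly more than the optimal mechanism, so a different argument is needed. Ours builds on an idea of \citet{MP22}. They cut a two-dimensional type space at the budget. Where the budget binds, the budget itself bounds the payment. Elsewhere, incentives are governed by one value, and a one-dimensional bound applies. They then attain the separate bounds with one mechanism. We make such a cut twice. The first cut compares a buyer's budget with her surplus from all goods other than her favorite, and it reduces many goods to one. The second cut is made at a budget level that rises with the value of that good. It turns any way of screening budgets into a single price schedule, without loss of revenue.

\subsection{An illustration}
\label{sec:illust}

Suppose there is one good and one buyer. Her value is $2$ or $8$, her budget is $1$ or $5$, and the four types are equally likely. Let the seller charge a constant price per unit of probability. At price $2$ every type buys, and the payment is $1$ or $2$ depending on the budget. At price $8$ only the high value buys, and she spends her whole budget. Both prices earn $3/2$, and no constant price earns more.

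Now let the first half of the probability cost $2$ per unit and the second half $8$ per unit. Three types buy the first half and pay $1$. The type with value $8$ and budget $5$ buys both halves and pays $5$. Revenue rises to $2$.

Under this schedule, each value has an amount that it would spend with unlimited money: $1$ for the low value and $5$ for the high value. Budgets below this amount are exhausted, and budgets above it all behave alike. Our second cut finds such an amount for every value in an arbitrary mechanism. Independence of values and budgets makes these amounts fit together into one feasible schedule.

\subsection{Layout of the paper}

Section \ref{sec:model} sets up the model, and Section \ref{sec:main} states the results. Section \ref{sec:lit} compares them with earlier work and gives the sources of the techniques. Section \ref{sec:disc} discusses the assumptions and what remains open. Proofs that are not in the text are in the appendices.

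\section{The model}
\label{sec:model}

There are $n$ buyers and a set $M=\{1,\dots,m\}$ of indivisible goods, with one unit of each. For $\lambda\in\R^m_+$ and $S\subseteq M$, we write $\lambda(S):=\sum_{j\in S}\lambda_j$ and $|\lambda|:=\lambda(M)$. We drop the index of the buyer when only one buyer is under discussion.

{\bf Preferences.} Buyer $i$ has a type $(\theta_i,w_i)$, where $\theta_i=(\theta_{i1},\dots,\theta_{im})$ describes her values and $w_i\ge0$ is her budget. She cannot pay more than $w_i$. Subject to this, her payoff is her expected value minus her payment. Her value for a set $S$ is $v_i(\theta_i,S)$, and $v_i(\theta_i,\emptyset)=0$. Throughout, we assume that $v_i$ is {\bf subadditive over independent goods} \citep{RW18}:
\begin{itemize}
\item $v_i(\theta_i,S)$ depends on $\theta_i$ only through $(\theta_{ij})_{j\in S}$;
\item $v_i(\theta_i,S)\le v_i(\theta_i,S\cup S')\le v_i(\theta_i,S)+v_i(\theta_i,S')$ for all $S,S'$.
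\end{itemize}
Let $V_{ij}:=v_i(\theta_i,\{j\})$.

Two subclasses will appear. The buyer is {\bf fractionally subadditive (XOS)} if every $v_i(\theta_i,\cdot)$ is a maximum of non-negative additive functions. She is {\bf constrained additive} if $\theta_{ij}=V_{ij}$ and
\[
v_i(\theta_i,S)=\max\Big\{\sum_{j\in S'}\theta_{ij}: S'\subseteq S,\ S'\in\mathcal{F}_i\Big\}
\]
for a downward-closed family $\mathcal{F}_i$ that contains all singletons. Additive and unit-demand buyers are constrained additive, and constrained additive buyers are XOS.

{\bf Prior.} The variables $\theta_{ij}$ and the budgets $W_i$ are mutually independent. They have finite supports, and none of our factors depends on the sizes of the supports. There is no other assumption on their distributions. In particular, a budget may be public, or so large that it never binds. Let $\bar V$ be the largest value of any buyer for $M$, and define
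\[
g_i(z):=\E\min\{W_i,z\}\qquad\forall~z\ge0.
\]
The function $g_i$ is nondecreasing, concave and $1$-Lipschitz, with $g_i(0)=0$. Hence it is subadditive, and $g_i(sz)\le s\,g_i(z)$ for $s\ge1$.

{\bf Mechanism.} A direct mechanism maps reported types to a random assignment of the goods and to payments, which may be negative. Suppose buyer $i$ reports $(\theta,w)$ and the others report truthfully. Let $S_i(\theta,w)$ be the random set she receives and $p_i(\theta,w)$ her expected payment. The mechanism is {\bf admissible} if, for all $i$, all $\theta,\theta'$ and all $w'\le w$ in the supports,
\begin{align}
p_i(\theta,w)&\le w, \tag{B}\\
\E\,v_i(\theta,S_i(\theta,w))-p_i(\theta,w)&\ge0, \tag{IR}\\
\E\,v_i(\theta,S_i(\theta,w))-p_i(\theta,w)&\ge \E\,v_i(\theta,S_i(\theta',w'))-p_i(\theta',w'). \tag{IC}
\end{align}
The {\bf optimal revenue} $\Opt$ is the largest expected total payment of an admissible mechanism. It is the value of a finite linear program. A buyer can always imitate a type with a smaller budget. So $\Opt$ bounds the revenue in every Bayes-Nash equilibrium of every mechanism that respects budgets and voluntary participation.

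\section{Approximately optimal mechanisms}
\label{sec:main}

We first define the two offers. Each is made for a set $A\subseteq M$ of available goods.

\begin{defn}
A {\bf tariff} is a finite list of blocks with sizes $x_k\ge0$, where $\sum_kx_k\le1$, and unit prices $0<z_1<z_2<\cdots$. The first $x_1$ units of probability cost $z_1$ per unit, the next $x_2$ cost $z_2$ per unit, and so on. Its {\bf spending function} is
\[
T(z):=\sum_{k:\,z_k\le z}z_kx_k .
\]
A {\sc tariff} offer specifies a tariff for each good. The buyer chooses a probability for each good in $A$ and pays the total cost. The goods are then awarded by independent lotteries.
\end{defn}

\begin{defn}
An {\sc entry} offer specifies a fee $f>0$ and prices $\lambda\in\R^m_+$. The buyer chooses $S\subseteq A$ and $x\in[0,1]$. She pays $x(f+\lambda(S))$ and receives $S$ with probability $x$.
\end{defn}

\begin{defn}
A {\sc post} mechanism fixes in advance one {\sc tariff} or {\sc entry} offer for each buyer. It visits the buyers in some order and makes each her offer for the goods that are still unsold.
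\end{defn}

A buyer picks her best affordable option and, among several, the one with the highest payment. This is a dominant strategy. Her payment never exceeds her budget, and her expected payoff is non-negative whatever the others do. The next lemma, proved in Appendix \ref{app:pay}, records what she pays.

\begin{lemma}
\label{lem:pay}
Consider a buyer of type $(\theta,w)$ and a set $A$ of available goods.
\begin{enumerate}
\item Under a {\sc tariff} offer, suppose $j\in A$ and, for every other $l\in A$, the value $V_l$ is strictly below all unit prices of good $l$. Then she pays $\min\{w,T_j(V_j)\}$, where $T_j$ is the spending function of good $j$.
\item Under an {\sc entry} offer, suppose $v(\theta,S)-\lambda(S)\ge f$ for some $S\subseteq A$. Then she pays at least $\min\{w,f\}$.
\end{enumerate}
\end{lemma}

Our main theorem holds for any number of buyers and goods.

\begin{theorem}
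\label{theo:main}
Suppose the buyers are XOS. For every order of the buyers, there is a {\sc post} mechanism with revenue at least $\Opt/37$. If they are constrained additive, there is one with revenue at least $\Opt/23$.
\end{theorem}

\noindent {\sc Proof Sketch.} The full proof is in Appendix \ref{app:main}. Attach a tentative price $\lambda_j$ to each good, and call a buyer's favorite the good with the largest value net of its price. We split her types according to whether her budget exceeds a multiple of her surplus from the other goods. If it does not, her payment is at most her budget. If it does, her payment is bounded by that multiple of the surplus, a multiple of the prices of what she receives, and the payment in a mechanism for the favorite good alone. We show that a tariff collects the last amount and an entry fee collects the surplus, up to constant factors. One of the two offers therefore earns enough when all goods are available, and we bound its loss from each missing good. A fixed-point argument then selects prices at which the revenue from selling a good covers the losses that its sale causes to later offers.

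\vspace{6pt}

For general subadditive buyers, we replace the {\sc entry} offers by an auction.

\begin{defn}
An {\sc all-pay} mechanism specifies a finite set of permitted bids and, for each buyer, a distribution of entry fees. Each buyer privately learns her fee $f$, drawn independently of everything else. She chooses a bid vector $b\in\R^m_+$ and a probability $x$, and pays $x(f+|b|)$. Her bids are entered with probability $x$. A good goes to a buyer if her entered bid for it is positive and strictly higher than all other entered bids.
\end{defn}

\begin{theorem}
\label{theo:sub}
Suppose the buyers are subadditive. Then revenue $\Opt/33$ is earned either by a {\sc post} mechanism that makes only {\sc tariff} offers, or by an {\sc all-pay} mechanism in one of its Bayes-Nash equilibria.
\end{theorem}

The proof is in Appendix \ref{app:sub}. With one buyer, neither the auction nor the prices in an {\sc entry} offer are needed. Let \textsc{TRev} be the best revenue from a {\sc tariff} offer. Let \textsc{BRev} be the best revenue from an {\sc entry} offer with $\lambda=0$, which sells the grand bundle at a constant price per unit of probability.

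\begin{theorem}
\label{theo:one}
Suppose $n=1$. Then the following hold.
\begin{enumerate}
\item If the buyer is subadditive, $\Opt\le\frac{15}{4}\,\textsc{TRev}+8\,\textsc{BRev}\le12\max\{\textsc{TRev},\textsc{BRev}\}$.
\item If she is constrained additive, $\Opt\le\frac54\,\textsc{TRev}+\frac{16}{3}\,\textsc{BRev}\le7\max\{\textsc{TRev},\textsc{BRev}\}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:one}.

\subsection{Description of the optimal mechanism for one good}

The theorems above rest on an exact result for one good, proved in Appendix \ref{app:good}. It says that subsidies and the ability to verify budgets are worth nothing to the seller.

\begin{theorem}
\label{theo:good}
Suppose $n=m=1$, and let $z_1<\dots<z_K$ be the positive values in the support of $V$. Put $1/z_{K+1}:=0$. Then a {\sc tariff} offer is optimal, and $\Opt$ is the maximum of $\sum_k\Pr(V=z_k)\,g(T_k)$ subject to
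\begin{align}
\label{eq:feas}
0\le T_1\le\dots\le T_K,\qquad \sum_{k=1}^KT_k\Big(\frac1{z_k}-\frac1{z_{k+1}}\Big)\le1 .
\end{align}
\end{theorem}

The next result shows that tariffs cannot be replaced by constant prices or short menus. It also shows that revealing the budget to the seller gives a benchmark that no mechanism approximates.

\begin{theorem}
\label{theo:gap}
Let $K=4^h$ for an integer $h\ge1$. There is an instance with $n=m=1$ in which
\begin{enumerate}
\item $\frac38\sqrt K\le\Opt\le3\sqrt K$;
\item a constant price per unit of probability earns at most $2$, and a menu of $L$ lotteries earns at most $L$;
\item a seller who observes the budget earns at least $K/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ and $W$ be independent and identically distributed on $\{4^k:0\le k<K\}$, with $\Pr(V\ge4^k)=2^{-k}$. Then $2^{-k-1}\le\Pr(V=4^k)\le2^{-k}$. Also $\Pr(V\ge z)\le z^{-1/2}$ for all $z>0$, so that $g(z)\le2\sqrt z$.

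\noindent {\sc Proof of (1).} Take a block of size $1/K$ at each unit price $4^k$. For $k\ge h$ we have $T(4^k)\ge4^{k-h}$ and $g(4^{k-h})\ge2^{k-h}$. So the revenue is at least $(K-h)2^{-h-1}\ge\frac38\sqrt K$.

For the upper bound, write $T_k$ for the spending at value $4^k$. Condition (\ref{eq:feas}) implies $\sum_kT_k4^{-k}\le\frac43$. By Theorem \ref{theo:good} and the Cauchy-Schwarz inequality,
\[
\Opt\le\max\,2\sum_k\sqrt{T_k4^{-k}}\le2\sqrt{4K/3}\le3\sqrt K .
\]

\noindent {\sc Proof of (2).} The unit price $z$ earns $g(z)\Pr(V\ge z)\le2$. A lottery that costs $z>0$ is bought only if $V\ge z$ and $W\ge z$, so it contributes at most $1$.

\noindent {\sc Proof of (3).} Posting the price $W$ earns at least $\sum_k2^{-k-1}\,4^k\,2^{-k}=K/2$.
\end{proof}

\section{Relation to the literature}
\label{sec:lit}

Two papers are closest to ours. \citet{CGMW21} consider one additive buyer. For a public budget, they prove that the better of separate sales and bundling is an $11$-approximation. For an independent private budget with a monotone hazard rate, they obtain a larger constant. Their offers are deterministic, so the second result does not follow from ours. Theorem \ref{theo:gap} shows that such offers cannot handle all independent budgets. Theorems \ref{theo:main}--\ref{theo:one} give a class that can, and extend the conclusion to many buyers and to subadditive values.

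\citet{MP22} find the optimal way to sell one object to a budget-constrained agent who can refer the decision to an unconstrained manager. They assume a public budget and a concave revenue function, and they do not consider several goods or competing buyers. We take from them the plan of cutting the type space at the budget and bounding each part separately. Their middle outcome, in which the agent pays her whole budget for a proportional share of the object, is what a poor buyer chooses under our offers. In our setting the budget is private, so the location of each cut has to be found.

\noindent {\sc Mechanism design with budgets.} Optimal auctions of one good are studied by \citet{LR96} and \citet{PV14}. \citet{CG00} introduce nonlinear pricing of one good for a buyer with a private budget, and they consider both verifiable and unverifiable budgets. Their characterization uses declining marginal revenue. \citet{DW17} drop this assumption for finitely many budget levels and allow correlation. Theorem \ref{theo:good} is special to independent budgets. What we need is the value-by-value form of it in Lemma \ref{lem:cut}. Approximation for one good is studied by \citet{Ab06} and \citet{FHL23}. \citet{CMu26} show that short menus can perform badly when values and budgets are both private. Part (2) of Theorem \ref{theo:gap} is an example of this with independent budgets.

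With several buyers and heterogeneous goods, \citet{BGGM10}, \citet{CMM11} and \citet{Al14} obtain posted-price guarantees for additive or unit-demand buyers under distributional assumptions or with public budgets. \citet{BGGM10} and \citet{DDW18} also approximate the optimal Bayesian revenue by solving linear programs over all types. The resulting mechanisms do not have a simple format.

\noindent {\sc Simple mechanisms without budgets.} For one buyer, the main references are \citet{HN17}, \citet{LY13}, \citet{BILW20} and \citet{RW18}. For many buyers, they are \citet{Yao15}, \citet{CM16}, \citet{CDW21} and \citet{CZ17}. The last paper covers XOS buyers, with a constant in the hundreds. So Theorem \ref{theo:main} also lowers that constant, although it lets the kind of offer vary across buyers. For subadditive buyers, \citet{DKL20} obtain a factor $O(\log\log m)$ in dominant strategies. \citet{CCW23} obtain a constant in equilibrium, using simultaneous auctions with entry fees in the manner of \citet{DFLSV22}. Theorem \ref{theo:sub} follows their approach. For one additive or unit-demand buyer without a budget, constants much smaller than ours are known \citep{Hu26,JL24}.

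We use several tools from this literature. The separation of the favorite good, and of high values from the rest, is due to \citet{LY13}, \citet{BILW20} and \citet{CDW21}. The rescaling in Appendix \ref{app:t} is a form of the discounting argument that \citet{BBHM08} attribute to Nisan. The blocks in Appendix \ref{app:z} are a stopping argument in the style of \citet{HJ74}. Charging losses to the prices of sold goods comes from \citet{FGL15}, and fixed points were used for a related purpose by \citet{CC23}. Bidding a sample of the opposing bids is an idea of \citet{FFGL13}.

\section{Discussions}
\label{sec:disc}

Our offers collect payment before a lottery is resolved, so a buyer may pay and receive nothing. This cannot be avoided if one competes with $\Opt$. Suppose $n$ buyers each have value $n$ for a single good and a budget of $1$. Selling each a chance of $1/n$ earns $n$, while any mechanism that charges only the winner earns at most $1$. Some restriction on the dependence between budgets and values is also necessary \citep{CGMW21}.

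Three questions remain. First, we do not claim that any of our constants is tight. Second, Theorem \ref{theo:sub} concerns one equilibrium of the auction, and we have no dominant-strategy version for many subadditive buyers. Third, the prices for many buyers come from a fixed-point theorem, and we give no efficient way to compute them.

\appendix

\section{Proof of Lemma \ref{lem:pay}}
\label{app:pay}

\begin{proof}
(1) By subadditivity, a probability $x_l>0$ of a good $l\ne j$ adds at most $x_lV_l$ to the buyer's expected value, and it costs strictly more. So she buys only good $j$. Units of it priced at most $V_j$ weakly raise her payoff, and the other units lower it. She buys the former until they or her budget run out.

(2) We may assume $w>0$. For a fixed set $S$, her payoff is linear in $x$. The largest affordable $x$ leads to the payment $\min\{w,f+\lambda(S)\}$, which is at least $\min\{w,f\}$. If her optimal payoff is positive, she chooses the largest affordable $x$ for her set. If it is zero, the set in the statement with the largest affordable $x$ is an optimal choice, and she breaks ties toward higher payments.
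\end{proof}

\section{Proof of Theorem \ref{theo:good}}
\label{app:good}

Fix $0<z_1<\dots<z_K$, and put $1/z_{K+1}:=0$ and $T_0:=0$. Summation by parts gives
\[
\sum_kT_k\Big(\frac1{z_k}-\frac1{z_{k+1}}\Big)=\sum_k\frac{T_k-T_{k-1}}{z_k}.
\]
Hence (\ref{eq:feas}) holds exactly when the blocks $x_k=(T_k-T_{k-1})/z_k$ at unit prices $z_k$ form a tariff. Its spending function satisfies $T(z_k)=T_k$.

An {\sl option} is a pair $(x,t)$, and its payoff at value $z$ is $xz-t$.

\begin{lemma}
\label{lem:cut}
For each $w$ in the support of $W$, let $L_w\subseteq[0,1]\times(-\infty,w]$ be a finite set of options that contains $(0,0)$. Suppose $L_{w'}\subseteq L_w$ whenever $w'\le w$. Let $(x_k(w),t_k(w))$ be a best option in $L_w$ at value $z_k$. Then there is a tariff with unit prices among $z_1,\dots,z_K$ such that
\[
\E\,t_k(W)\le g(T(z_k))\qquad\forall~k .
\]
\end{lemma}

\begin{proof}
Comparing the optimality conditions at $z_k$ and $z_{k+1}$ gives
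\[
z_{k+1}\big(x_{k+1}(w)-x_k(w)\big)\ge t_{k+1}(w)-t_k(w)\ge z_k\big(x_{k+1}(w)-x_k(w)\big).
\]
So $x_k(w)$ and $t_k(w)$ are nondecreasing in $k$.

Let $T_k$ be the smallest $T\ge0$ with $g(T)\ge\E\,t_k(W)$. It exists because $\E\,t_k(W)\le\E W=\max g$. The numbers $T_k$ are nondecreasing, and none exceeds the largest budget. It remains to prove the last inequality in (\ref{eq:feas}).

Suppose $T_k>0$, so that $g(T_k)=\E\,t_k(W)$. Cut the budgets at $T_k$. Below the cut we use only $t_k(w)\le w$. This gives
\[
\E\big[t_k(W)\one\{W\ge T_k\}\big]\ge g(T_k)-\E\big[W\one\{W<T_k\}\big]=T_k\Pr(W\ge T_k).
\]
Thus the budgets above the cut pay at least $T_k$ on average:
\begin{align}
\label{eq:above}
\E\big[t_k(W)\mid W\ge T_k\big]\ge T_k .
\end{align}

Let $U_w(z):=\max_{(x,t)\in L_w}(xz-t)$. This is non-negative and nondecreasing in $w$. Define
\[
H_k:=\frac{\E[U_W(z_k)\mid W\ge T_k]}{z_k}\quad(k\le K),\qquad H_{K+1}:=1 .
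\]
For $k<K$, the value $z_{k+1}$ can take the option of $z_k$. Hence
\[
\frac{U_w(z_{k+1})}{z_{k+1}}\ge x_k(w)-\frac{t_k(w)}{z_{k+1}}=\frac{U_w(z_k)}{z_k}+t_k(w)\Big(\frac1{z_k}-\frac1{z_{k+1}}\Big).
\]
Take expectations given $W\ge T_k$. The left side is then at most $H_{k+1}$, because $T_{k+1}\ge T_k$ and $U_w$ is nondecreasing in $w$. By (\ref{eq:above}), whenever $T_k>0$,
\begin{align}
\label{eq:step}
H_{k+1}\ge H_k+T_k\Big(\frac1{z_k}-\frac1{z_{k+1}}\Big).
\end{align}
This also holds for $k=K$, since $1\ge x_K(w)=(U_w(z_K)+t_K(w))/z_K$. The indices with $T_k>0$ form a final segment of $1,\dots,K$. Summing (\ref{eq:step}) over them and using $H_k\ge0$ proves (\ref{eq:feas}).
\end{proof}

\noindent {\sc Proof of Theorem \ref{theo:good}.} By Lemma \ref{lem:pay} and independence, a tariff earns $\E\,g(T(V))$. So $\Opt$ is at least the stated maximum.

Conversely, take an admissible mechanism. Let $L_w$ consist of $(0,0)$ and the pairs (probability of the good, expected payment) of all reports with budget at most $w$. Select the best options with the highest payments. By (B), Lemma \ref{lem:cut} applies. By (IC) and (IR), a type with value $z_k$ and budget $w$ pays at most $t_k(w)$. A type with value zero pays at most zero. So the revenue is at most $\sum_k\Pr(V=z_k)\,g(T(z_k))$ for some tariff. \hfill$\blacksquare$

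\section{Proof of Theorem \ref{theo:one}}
\label{app:one}

We prove a bound for one buyer that is general enough for the other theorems too. Fix a buyer and a vector $\lambda\in\R^m_+$. A {\bf surplus function} for $\lambda$ is a function $\mu(\theta,A)$ with $\mu(\theta,\emptyset)=0$ such that:
\begin{itemize}
\item $\mu(\theta,A)$ is monotone and subadditive in $A$, and depends on $\theta$ only through $(\theta_j)_{j\in A}$;
\item $y_j:=\mu(\theta,\{j\})$ is a nondecreasing function of $V_j$, and $y_j\le\max\{V_j-\lambda_j,0\}$.
\end{itemize}
We usually suppress $\theta$. Define
\[
B(\mu):=\max_{f\ge0}\ g(f)\Pr(\mu(M)\ge f).
\]
Let $(\alpha,\hat\alpha):=(3,\frac32)$. For a constrained additive buyer, we may instead take $(\alpha,\hat\alpha):=(1,1)$.

\begin{lemma}
\label{lem:key}
Suppose $S(\theta,w)$ and $p(\theta,w)$ satisfy {\rm (B)}, {\rm (IR)} and {\rm (IC)}. Let $\mu$ be a surplus function for $\lambda$. Let $\rho\ge1$, and let $c$ be a non-negative monotone set function with
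\begin{align}
\label{eq:cover}
v(\theta,A)\le\rho\,[\mu(\theta,A)+c(A)]\qquad\forall~\theta,\ \forall~A\subseteq M .
\end{align}
Then there are numbers $r_j\ge0$ and a {\sc tariff} offer with the following properties. The unit prices of each good $j$ are at least $\lambda_j$. The offer earns at least $\sum_{j\in A}r_j$ on every set $A$. Finally,
\[
\E\,p\le\hat\alpha\rho\,\E\,c(S)+\frac{5\alpha}{4}\sum_jr_j+\frac{16}{3}\hat\alpha\rho\,B(\mu).
\]
\end{lemma}

Theorem \ref{theo:one} is the case $\lambda=0$, $\mu=v$, $\rho=1$ and $c=0$. Indeed, $\sum_jr_j\le\textsc{TRev}$, and $B(v)\le\textsc{BRev}$ by Lemma \ref{lem:pay}. The rest of this appendix proves Lemma \ref{lem:key}. We write $B$ for $B(\mu)$.

\subsection{The tariffs}

Let $a$ be the smallest non-negative number with $\Pr(\mu(M)>a)\le\frac15$. Then $\Pr(\mu(M)\ge a)\ge\frac15$, and so
\begin{align}
\label{eq:ga}
g(a)\le5B .
\end{align}
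Call good $j$ {\bf high} if $y_j>a$. This event depends only on $V_j$, and we call the values for which it occurs the {\sl high values} of $j$. They exceed $\lambda_j$ and all other values of $j$. Since $y_j\le\mu(M)$, the probability that no good is high is at least $\frac45$.

Let $R_j$ be the maximum of $\E\,g(T(V_j))$ over tariffs whose unit prices are high values of $j$. If $j$ has no high value, its tariff is empty and $R_j=0$. Our offer uses a maximizing tariff for each good, and we set $r_j:=\frac45R_j$.

If $j\in A$ is the only high good, Lemma \ref{lem:pay} shows that the buyer pays $\min\{W,T_j(V_j)\}$. These events are disjoint across $j$, and $T_j(V_j)=0$ when $j$ is not high. The event that no other good is high is independent of $(\theta_j,W)$ and has probability at least $\frac45$. So the offer earns at least $\sum_{j\in A}r_j$.

\subsection{Upper bounding the payment for the favorite good}
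\label{app:t}

Fix a good $j$ and the other coordinates $\theta_{-j}$. This fixes
\[
e:=\hat\alpha\rho\,\mu(M\setminus\{j\}).
\]
Let $x_l(\theta',w')$ denote the probability that $l\in S(\theta',w')$. We build sets of options by cutting the budgets at $e$. For $w\le e$, let $L_w:=\{(0,0)\}$. For $w>e$, the definition depends on the case.

\noindent {\sc Case 1: $(\alpha,\hat\alpha)=(3,\frac32)$.} Let $L_w$ consist of $(0,0)$ and the options $(x_j(\theta',w'),p(\theta',w'))$ for all $\theta'$ and all $w'\le w$.

\noindent {\sc Case 2: $(\alpha,\hat\alpha)=(1,1)$.} Here the buyer is constrained additive. We may assume that $S(\theta,w)\in\mathcal{F}$ always. To see this, replace the set by its best subset in $\mathcal{F}$ for the reported values. The truthful payoff is unchanged, and neither $c(S)$ nor the payoff from any misreport increases. Let $L_w$ consist of $(0,0)$ and the options
\[
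\Big(x_j(\theta',w'),\ p(\theta',w')-\sum_{l\ne j}x_l(\theta',w')\,\theta_l\Big)
\]
for all $\theta'$ and all $w'\le w$.

In both cases the sets $L_w$ are nested and, by (B), satisfy the conditions of Lemma \ref{lem:cut}. For each $\theta_j$ at which $j$ is high, let $(x',t_j(\theta,w))$ be the best option in $L_w$ at value $\alpha V_j$, with ties broken toward the highest payment. We claim that
\begin{align}
\label{eq:split}
p(\theta,w)\le t_j(\theta,w)+\min\{w,e\}+\hat\alpha\rho\,\E\,c(S(\theta,w)).
\end{align}

If $w\le e$, then $t_j=0$ and the claim follows from (B). Suppose $w>e$. Write $p$, $x$ and $t$ for $p(\theta,w)$, $x_j(\theta,w)$ and $t_j(\theta,w)$, and let
\[
d:=\E\,v\big(\theta,S(\theta,w)\setminus\{j\}\big).
\]
By (\ref{eq:cover}) and monotonicity, $\hat\alpha d\le e+\hat\alpha\rho\,\E\,c(S(\theta,w))$. So it is enough to show that $p\le t+\hat\alpha d$.

In Case 2, (IC) and (IR) say that the buyer's own option $(x,p-d)$ is a best option at $V_j$. Hence $p-d\le t$.

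In Case 1, her truthful payoff is at most $xV_j+d-p$ by subadditivity. The option $(x',t)$ comes from a report she can make, or from staying out. By monotonicity it would give her at least $x'V_j-t$. So (IC) and (IR) imply
\[
(x'-x)V_j\le t-p+d .
\]
Her own option $(x,p)$ is in $L_w$, and $(x',t)$ is best at $3V_j$. Hence $3(x'-x)V_j\ge t-p$. Together these give $p\le t+\frac32d$, which proves (\ref{eq:split}).

Now apply Lemma \ref{lem:cut}, taking as the $z_k$ the high values of $j$ multiplied by $\alpha$. Divide the unit prices of the resulting tariff by $\alpha$. This gives a tariff whose unit prices are high values of $j$. Its spending function $T$ depends on $\theta_{-j}$ but not on $\theta_j$, and whenever $j$ is high,
\[
\E_W\,t_j(\theta,W)\le g(\alpha T(V_j))\le\alpha\,g(T(V_j)).
\]
Let $J$ be the {\bf favorite} good, defined as the smallest index that maximizes $y_j$. The right side above is non-negative, and $W$ is independent of $\theta$. Averaging first over $\theta_j$ and then over $\theta_{-j}$ gives
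\begin{align}
\label{eq:tj}
\E\big[t_j(\theta,W)\,\one\{J=j\text{ and }j\text{ is high}\}\big]\le\alpha R_j=\frac{5\alpha}4r_j .
\end{align}

Define $Z:=\mu(M\setminus\{J\})$ if $J$ is high, and $Z:=\mu(M)$ otherwise. When $J$ is high, we use (\ref{eq:split}) with $j=J$. When it is not, (B), (IR) and (\ref{eq:cover}) give
\[
p(\theta,w)\le\min\{w,\hat\alpha\rho Z\}+\hat\alpha\rho\,\E\,c(S(\theta,w)).
\]
Since $Z$ is independent of $W$ and $\hat\alpha\rho\ge1$, we have $\E\min\{W,\hat\alpha\rho Z\}\le\hat\alpha\rho\,\E\,g(Z)$. With (\ref{eq:tj}), this yields
\begin{align}
\label{eq:almost}
\E\,p\le\hat\alpha\rho\,\E\,c(S)+\frac{5\alpha}4\sum_jr_j+\hat\alpha\rho\,\E\,g(Z).
\end{align}

\subsection{Upper bounding the surplus from the other goods}
\label{app:z}

It remains to show that $\E\,g(Z)\le\frac{16}3B$.

Scan the goods in the order $1,\dots,m$, adding each to a current block. As soon as the block has $\mu>a$, close it and start an empty one. Let $N$ be the number of closed blocks. Whether the $k$-th block closes at a given position depends only on the coordinates up to that position. Another block can close only if the later goods together have $\mu>a$. By independence and monotonicity, this has conditional probability at most $\frac15$. So $\Pr(N\ge k)\le5^{-k}$, and $\E N\le\frac14$.

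Remove the last good from each closed block. Together with the final open block, this leaves $N+1$ sets, each with $\mu\le a$. Each of the $N$ removed goods either has $y_l\le a$ or is high. By monotonicity and subadditivity,
\[
Z\le\min\{\mu(M),a\}+2Na+\sum_{l\text{ high},\ l\ne J}y_l .
\]
Here we used that $Z=\mu(M)\le a$ if $N=0$, and that $\mu(M)>a$ if $N\ge1$. Since $g$ is subadditive,
\begin{align}
\label{eq:three}
\E\,g(Z)\le\E\,g(\min\{\mu(M),a\})+2g(a)\,\E N+\sum_l\E\big[g(y_l)\one\{l\text{ high},\ l\ne J\}\big].
\end{align}

We bound the three terms in turn. Let $G:=g(\min\{\mu(M),a\})$. For $0<s\le g(a)$, let $f$ be the smallest number with $g(f)=s$. Then $G\ge s$ implies $\mu(M)\ge f$, so $\Pr(G\ge s)\le B/s$. By (\ref{eq:ga}),
\[
\E\,G\le\int_0^{5B}\min\{1,B/s\}\,ds=(1+\ln5)B .
\]

The second term of (\ref{eq:three}) is at most $\frac52B$, again by (\ref{eq:ga}).

For the third term, condition on $\theta_l$ and put $f:=y_l$. If $l\ne J$, then $\max_{k\ne l}y_k\ge f$. This maximum is independent of $\theta_l$ and never exceeds $\mu(M)$. So the conditional probability that $l\ne J$, multiplied by $g(f)$, is at most $B$. The third term is therefore at most
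\[
B\sum_l\Pr(l\text{ is high})\le-B\ln\Pr(\text{no good is high})\le B\ln\tfrac54 .
\]

The total is $(\frac72+\ln\frac{25}4)B$. Since $\ln\frac{25}{4}<1.833$, this is at most $\frac{16}3B$. With (\ref{eq:almost}), the proof of Lemma \ref{lem:key} is complete. \hfill$\blacksquare$

\section{Proof of Theorem \ref{theo:main}}
\label{app:main}

\subsection{Choosing the prices}

A {\bf plan} for a buyer with {\bf floor} $\lambda$ consists of an offer, a number $r\ge0$ and a vector $\ell\in\R^m_+$ such that:
\begin{itemize}
\item every price or unit price of good $j$ in the offer is at least $\lambda_j$;
\item for every $A\subseteq M$, the offer earns at least $r-\ell(M\setminus A)$ in expectation on the set $A$.
\end{itemize}
Taking $A=M$ shows that $r\le\bar V$. The {\sc tariff} offer of Lemma \ref{lem:key} is a plan with $\ell=(r_1,\dots,r_m)$ and $r=|\ell|$.

\begin{lemma}
\label{lem:fix}
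Let $C,D,L,\kappa>0$ and $Q\in\R$. Suppose that for every $\lambda\in\R^m_+$, each buyer $i$ has a plan with floor $\lambda$ whose parameters satisfy
\[
|\ell_i(\lambda)|\le L\,r_i(\lambda)\quad\forall~i,\qquad Q\le C|\lambda|+D\sum_ir_i(\lambda).
\]
Then, for every $\eta>0$ and every order of the buyers, some {\sc post} mechanism that uses offers from these plans has revenue $\Rev$ with
\[
Q\le\Big(1+\frac1\kappa\Big)(D+\kappa CL)\,\Rev+2Cm\eta .
\]
\end{lemma}

\begin{proof}
Fix plans at every point of the grid $(\eta\mathbb{Z}_+)^m$. For $\lambda$ in the cube $[0,\kappa Ln\bar V]^m$, define a random grid point $\hat\lambda$ as follows. Independently for each $j$, round $\lambda_j+\eta$ to an adjacent multiple of $\eta$ so that its mean is preserved. Then $\lambda_j\le\hat\lambda_j\le\lambda_j+2\eta$, and the distribution of $\hat\lambda$ is continuous in $\lambda$. So the map
\[
\lambda\mapsto\kappa\sum_i\E\,\ell_i(\hat\lambda)
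\]
is continuous, and it sends the cube into itself. By Brouwer's theorem it has a fixed point $\lambda^*$. Let $R:=\sum_i\E\,r_i(\hat\lambda^*)$. Then $|\lambda^*|\le\kappa LR$, and averaging the hypothesis gives
\begin{align}
\label{eq:Q}
Q\le(D+\kappa CL)R+2Cm\eta .
\end{align}

Draw an independent copy of $\hat\lambda^*$ for each buyer, and make her the offer in her plan at that point. Let $\overline{\Rev}$ be the expected revenue, and let $\pi_j$ be the probability that good $j$ is eventually sold. The set available to buyer $i$ is independent of her type and her draw. Good $j$ is missing from it with probability at most $\pi_j$. Hence
\[
\overline{\Rev}\ge R-\sum_j\pi_j\sum_i\E\,\ell_{ij}(\hat\lambda^*)=R-\frac1\kappa\sum_j\lambda_j^*\pi_j .
\]
Every offer has floor at least $\lambda^*$. So each buyer pays at least the expected $\lambda^*$-price of the set she receives, and $\overline{\Rev}\ge\sum_j\lambda^*_j\pi_j$. The two bounds give $R\le(1+1/\kappa)\overline{\Rev}$. Some realization of the draws earns at least $\overline{\Rev}$, and (\ref{eq:Q}) finishes the proof.
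\end{proof}

\subsection{A plan with an entry fee}

For $\lambda\in\R^m_+$, define
\[
\mu(\theta,A):=\max_{S\subseteq A}\ [v(\theta,S)-\lambda(S)].
\]
This is a surplus function for $\lambda$. Subadditivity follows by splitting a maximizing set, and $y_j=\max\{V_j-\lambda_j,0\}$. Condition (\ref{eq:cover}) holds with $\rho=1$ and $c(S)=\lambda(S)$.

\begin{lemma}
\label{lem:entry}
An XOS buyer has a plan with floor $\lambda$, $r=\frac35B(\mu)$ and $|\ell|=\frac52r$.
\end{lemma}

\begin{proof}
If $B(\mu)=0$, any offer with floor $\lambda$ will do. Otherwise, let $f>0$ attain $B(\mu)$. Use the {\sc entry} offer with fee $\frac35f$ and prices $\lambda$.

Fix $\theta$ with $\mu(M)\ge f$, and let $S^*$ attain $\mu(M)$. Since the buyer is XOS, there is $u\in\R^m_+$ with $u(S^*)=v(\theta,S^*)$ and $u(S)\le v(\theta,S)$ for all $S$. Consider the vector with entries $\max\{u_j-\lambda_j,0\}$. Its sum over any set $A$ is at most $\mu(A)$, and its total is at least $\mu(M)\ge f$. Scale it down to a vector $\gamma$ with $|\gamma|=f$. Then
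\[
\mu(A)\ge\gamma(A)=f-\gamma(M\setminus A).
\]
It follows that
\[
\one\Big\{\mu(A)\ge\frac35f\Big\}\ge1-\frac5{2f}\,\gamma(M\setminus A).
\]
Put $\gamma:=0$ when $\mu(M)<f$. By Lemma \ref{lem:pay}, independence of $W$ and concavity of $g$, the revenue on $A$ is at least
\[
g\Big(\frac35f\Big)\Pr\Big(\mu(A)\ge\frac35f\Big)\ge\frac35g(f)\Big[\Pr(\mu(M)\ge f)-\frac5{2f}\,\E\,\gamma(M\setminus A)\Big].
\]
So we may take $r=\frac35B(\mu)$ and $\ell_j=\frac{3g(f)}{2f}\,\E\,\gamma_j$. Since $\E|\gamma|=f\Pr(\mu(M)\ge f)$, we get $|\ell|=\frac32B(\mu)=\frac52r$.
\end{proof}

\noindent {\sc Proof of Theorem \ref{theo:main}.} We may assume $\Opt>0$. Fix an optimal mechanism and a vector $\lambda$. Give each buyer $i$ the plan from Lemma \ref{lem:key} or the plan from Lemma \ref{lem:entry}, whichever has the larger $r$. Then $|\ell_i|\le\frac52r_i$, and Lemma \ref{lem:key} gives
\[
\E\,p_i\le\hat\alpha\,\E\,\lambda(S_i)+\Big(\frac{5\alpha}4+\frac{80\hat\alpha}9\Big)r_i .
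\]
Each good is assigned at most once, so $\sum_i\E\,\lambda(S_i)\le|\lambda|$. Thus Lemma \ref{lem:fix} applies with
\[
Q=\Opt,\qquad C=\hat\alpha,\qquad D=\frac{5\alpha}4+\frac{80\hat\alpha}9,\qquad L=\frac52 .
\]
With $\kappa=2$, the factor in that lemma is $\frac32(D+5\hat\alpha)$. For $(\alpha,\hat\alpha)=(3,\frac32)$ it equals $\frac{295}8<37$. For $(\alpha,\hat\alpha)=(1,1)$ it equals $\frac{545}{24}<23$. Taking $\eta$ small proves both claims. \hfill$\blacksquare$

\section{Proof of Theorem \ref{theo:sub}}
\label{app:sub}

We may assume $\Opt>0$. Fix $\epsilon>0$. The permitted bids are $\Gamma:=\{0,\epsilon,2\epsilon,\dots,I\epsilon\}$, where $I\epsilon\ge\bar V+\epsilon$. Fees are drawn from $\Gamma\setminus\{0\}$.

\subsection{Constructing the fees and the equilibrium}

Take any fee distributions and mixed strategies. Let $Y_{ij}$ be the highest entered bid for good $j$ among the buyers other than $i$, or zero if there is none. The vector $Y_i$ is independent of buyer $i$'s type and fee. Define
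\begin{align*}
u_i(\theta,b)&:=\E\,v_i\big(\theta,\{j:b_j>Y_{ij}\}\big)-|b|,\\
\nu_i(\theta,A)&:=\max\{u_i(\theta,b):b\in\Gamma^m,\ b_j=0\text{ for all }j\notin A\}.
\end{align*}
The payoff from $(x,b)$ at fee $f$ is $x(u_i(\theta,b)-f)$, which is linear in $x$. So it is enough to consider two kinds of action: staying out, and choosing $b$ with the largest affordable probability $x=\min\{1,w/(f+|b|)\}$.

Consider an auxiliary game with two kinds of players.
\begin{itemize}
\item Each tuple $(i,\theta,w,f)$ chooses a distribution over these finitely many actions and receives the payoff above.
\item For each $i$, a fee setter chooses the distribution of buyer $i$'s fee. His payoff from $f$ is $g_i(f)\,\E\,\chi(\nu_i(\theta_i,M)-f)$, where $\chi(z):=\min\{1,\max\{z,0\}/\epsilon\}$.
\end{itemize}
Every payoff is continuous in the profile of distributions and linear in the player's own distribution. By Kakutani's theorem, the game has an equilibrium. It defines an {\sc all-pay} mechanism and a Bayes-Nash equilibrium of that mechanism. Let \textsc{ARev} be its revenue, and let $\beta_j$ be the expected highest entered bid for good $j$. We record three facts.

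First, buyer $i$ pays at least $x|b|$, which is the expected sum of her entered bids. Hence
\begin{align}
\label{eq:beta}
|\beta|\le\textsc{ARev}.
\end{align}

Second, suppose $\nu_i(\theta,M)>f$ and $w>0$. Then the buyer has an action with positive payoff, so she does not stay out, and she pays at least $\min\{w,f\}$. Her expected payment is therefore at least her fee setter's payoff. Let $z$ attain $B(\nu_i)$. If $z\ge2\epsilon$, there is a permitted fee $f\in(z-2\epsilon,z-\epsilon]$. It gives the fee setter at least $(g_i(z)-2\epsilon)\Pr(\nu_i(M)\ge z)$. If $z<2\epsilon$, then $B(\nu_i)\le2\epsilon$. In both cases her expected payment is at least $B(\nu_i)-2\epsilon$, so
\begin{align}
\label{eq:fees}
\sum_iB(\nu_i)\le\textsc{ARev}+2n\epsilon .
\end{align}

Third, entering a bid above $\bar V$ with positive probability gives a negative payoff. So $Y_{ij}+\epsilon\in\Gamma$. Let $Y'$ be an independent copy of $Y_i$, and consider bidding $Y'_j+\epsilon$ on each good $j$ in a set $S$ and zero elsewhere. These bids win $\{j\in S:Y'_j\ge Y_{ij}\}$. This set has the same distribution as $\{j\in S:Y_{ij}\ge Y'_j\}$, and the two sets cover $S$. By subadditivity, the expected value won is at least $\frac12v_i(\theta,S)$. The expected sum of the bids is at most $\beta(S)+m\epsilon$. Hence
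\begin{align}
\label{eq:half}
v_i(\theta,S)\le2\,[\nu_i(\theta,S)+\beta(S)+m\epsilon].
\end{align}

\subsection{Upper bounding the optimal revenue}

The function $\nu_i(\theta,A)$ is monotone in $A$, vanishes at $\emptyset$, and depends only on $(\theta_j)_{j\in A}$. It is subadditive: splitting a bid vector into two parts with disjoint supports splits the set that it wins. Also,
\[
\nu_i(\theta,\{j\})=\max_{b\in\Gamma}\ [V_{ij}\Pr(Y_{ij}<b)-b]
\]
is nondecreasing in $V_{ij}$ and at most $V_{ij}$. Therefore, for every $\lambda\in\R^m_+$,
\[
\mu_i(\theta,A):=\max_{S\subseteq A}\ [\nu_i(\theta,S)-\lambda(S)]
\]
is a surplus function for $\lambda$. Since $\mu_i\le\nu_i$, we have $B(\mu_i)\le B(\nu_i)$. By (\ref{eq:half}), condition (\ref{eq:cover}) holds with $\rho=2$ and $c(S)=\lambda(S)+\beta(S)+m\epsilon$.

Apply Lemma \ref{lem:key} to each buyer in an optimal mechanism, with $(\alpha,\hat\alpha)=(3,\frac32)$. This gives {\sc tariff} plans with floor $\lambda$ and $|\ell_i|=r_i$ such that
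\[
\Opt\le3|\lambda|+3|\beta|+3nm\epsilon+\frac{15}4\sum_ir_i+16\sum_iB(\nu_i).
\]
By (\ref{eq:beta}) and (\ref{eq:fees}), Lemma \ref{lem:fix} applies with
\[
Q=\Opt-19\,\textsc{ARev}-(3m+32)n\epsilon,\qquad C=3,\qquad D=\frac{15}4,\qquad L=1 .
\]
Take $\kappa=1$ and $\eta=\epsilon$. We obtain a {\sc post} mechanism that makes only {\sc tariff} offers and whose revenue satisfies
\[
\Opt\le19\,\textsc{ARev}+\frac{27}2\,\Rev+(3mn+32n+6m)\epsilon .
\]
Since $19+\frac{27}2<33$, the theorem follows for small $\epsilon$. \hfill$\blacksquare$

\end{document}
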